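\documentclass[leqno,12pt]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm, tikz}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title[Stein surfaces with a common branch set]{A short construction of compact Stein surfaces with a common branch set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oba proved that one positive braided surface in $D^4$ can be the branch set of arbitrarily many simple covers of equal degree which are diffeomorphic but have non-homotopic Stein structures. We give a short proof. The branch surface is encoded by the two halves of a circle and some disjoint segments inside it. Each cover comes from a double cover by attaching one new sheet along each segment, to either of the two old sheets. These choices do not affect the diffeomorphism type, while the first Chern class is their signed count. No classification of Stein fillings or of tight contact structures is needed, and a variant gives examples of degree three.
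\end{abstract}


\maketitle

\section{Introduction.}

By the work of Loi and Piergallini \cite{LP}, compact Stein surfaces are, up to diffeomorphism, the simple covers of $D^4 \approx D_1^2 \times D_2^2$ branched along positive braided surfaces. Projecting such a cover to $D_1^2$ gives a Lefschetz fibration, and the fibration gives a Stein structure \cite{AO}, which is said to be \textit{associated} to the cover. Oba \cite{Ob} discovered that the branch set, the degree and the diffeomorphism type of the cover together do not determine this structure. The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Oba {\cite[Theorem 1.1]{Ob}}]\label{thm: main}
Let $N \geq 2$ be an integer. There is a positive braided surface $S_N$ which is the branch set of $N$ simple branched covers $X_{N,1}, \dots, X_{N,N}$ of $D^4$ with the following properties:
\begin{enumerate}
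\item they all have the same degree;
\item they are all diffeomorphic;
\item no two of their associated Stein structures $J_{N,1}, \dots, J_{N,N}$ are homotopic.
\end{enumerate}
\end{theorem}

We prove (3) for homotopies of almost complex structures, and for every identification of the covers by diffeomorphisms.

The theorem contrasts with Chisini's conjecture on the uniqueness of generic covers of $\mathbb{CP}^2$ with a given branch curve (see \cite{Ku}), and we know of no earlier proof other than Oba's. He uses a surface of degree $6N-4$, built from five families of braids, and covers of degree $3N-1$. (Details and numbering quoted from \cite{Ob} refer to its arXiv version.) He checks on diagrams that the braids lift, recognizes the boundary open books as stabilizations of open books of $L(2N,1)$, and identifies the covers through the classification of Stein fillings in \cite{PV}. A chain-level computation then gives the first Chern classes.

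From \cite{Ob} we keep the plan of extending coverings of one fiber disk, the target manifold, which is the disk bundle over $S^2$ of Euler number $-2N$, and the use of $c_1$. What is new is the surface and its coverings. The surface, of degree $4N-2$, is given by $2N$ arcs with disjoint interiors. The coverings, of degree $2N$, are made by cutting and pasting along these same arcs, so the arcs lift to closed curves by construction. The resulting vanishing cycles are two round circles together with boundary-parallel curves. This is the familiar type of configuration for Legendrian surgery on a stabilized unknot (cf. \cite[Section 2]{PV}), although we do not use that fact. The diffeomorphism type follows by cancelling handles, and $c_1$ by counting holes. A small variation shows that the degree in Theorem \ref{thm: main} can be any prescribed integer $d \geq 3$, regardless of $N$ (Remark \ref{remark: degree}).

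The boundary of a braided surface is a closed braid, hence a transverse link in $(S^3, \xi_{std})$. The open book of $S^3$ with disk pages lifts to any cover branched along this link, and the contact structure supported by the lift is said to be associated to the cover. We also recover Oba's result on these structures, in the form announced in the published version of \cite{Ob}.

\begin{corollary}[Oba]\label{cor: transverse}
For every $N \geq 2$, some transverse link $L_N$ in $(S^3, \xi_{std})$ is the branch set of $N$ diffeomorphic simple branched covers of equal degree whose associated contact structures are pairwise non-contactomorphic, and in particular non-isotopic.
\end{corollary}

Section 2 states the general facts that we use on braided surfaces and Lefschetz fibrations. Section 3 contains an extension lemma and the proofs. Manifolds are smooth and oriented, homology has integer coefficients, and our reference for Kirby calculus is \cite{GS}.

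\section{Preliminaries.}

\subsection{Braided surfaces.}

A properly embedded surface $S \subset D_1^2 \times \operatorname{Int} D_2^2$ is \textit{braided} of degree $m$ if the projection $pr_1$ makes it an $m$-fold simple branched cover of $D_1^2$. It is \textit{positive} if, near each critical point of $pr_1|S$, it has the equation $z = w^2$ in orientation and fiber preserving complex coordinates.

Fix $a_0 \in \del D_1^2$, and put $D = \{a_0\} \times D_2^2$ and $P = S \cap D$. By an \textit{arc} we mean a simple arc in $\operatorname{Int} D$ which meets $P$ exactly in its two end points. The braid monodromy of a positive braided surface is a tuple of right-handed half-twists along arcs $A_1, \dots, A_n$. The following facts are classical (see \cite[\S 1, \S 2 and Proposition 4.1]{Ru} and \cite[Chapters 16, 17]{Ka}).

\begin{itemize}
\item[(B1)] For any finite set $P \subset \operatorname{Int} D$, every tuple of arcs $(A_1, \dots, A_n)$ arises from a positive braided surface. We denote it by $S(A_1, \dots, A_n)$.
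\item[(B2)] Choose a path in $D-P$ from the base point to an interior point of $A_i$. Continuing it along $A_i$ in the two directions defines positive meridians $x_i, y_i$ of the two end points. Then inclusion identifies $\pi_1(D^4 - S)$ with the quotient of $\pi_1(D - P)$ by the relations $x_i = y_i$ for $i = 1, \dots, n$.
\end{itemize}

\subsection{Lefschetz fibrations and Stein structures.}

A \textit{PALF} is a positive Lefschetz fibration over a disk whose fiber has boundary and whose vanishing cycles are homologically non-trivial. Let $p: X \to D^4$ be a simple covering branched along $S(A_1, \dots, A_n)$, and let $q: \Sigma \to D$ be its restriction over $D$.

\begin{itemize}
\item[(L1)] The map $pr_1 \circ p$ is a PALF with fiber $\Sigma$. Its $i$-th vanishing cycle $C_i$ is the unique simple closed curve in $q^{-1}(A_i)$ \cite[Proposition 1 and its proof]{LP}.
\item[(L2)] The manifold $X$ is $D^2 \times \Sigma$ with $2$-handles attached along the $C_i$, placed in distinct fibers and framed by $-1$ relative to the fiber \cite[Section 8.2]{GS}. Hence, once the $C_i$ are oriented, $H_2(X)$ is the group of formal sums $\sum n_i [C_i]$ which vanish in $H_1(\Sigma)$.
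\item[(L3)] Legendrian realization of the $C_i$ turns this handle decomposition into the associated Stein structure $J$ \cite[Theorem 5]{AO}. The contact structure induced on $\del X$ is supported by the boundary open book of the PALF. For $\sum n_i [C_i] \in H_2(X)$ we have
\[
\Big\langle c_1(X,J), \sum n_i [C_i] \Big\rangle = \sum n_i \rot(C_i),
\]
where $\rot$ is the winding number of the tangent vector in a trivialization of $T\Sigma$ (\cite[Proposition 2.3]{Go}, \cite[Section 3]{EO}).
\end{itemize}

Suppose that $\Sigma$ is a disk with holes in $\C$. In the trivialization coming from $\C$, every counterclockwise simple closed curve has $\rot = 1$, so the sum in (L3) is $\sum n_i$ (cf. \cite[Section 2]{GGP}). The Kirby diagram given by (L2) is drawn in $\C \times \mathbb{R}$ as follows. Put the $C_i$ in distinct horizontal planes, with framing $-1$. Join the holes to the outer boundary by disjoint paths, and for each path take as a dotted circle the boundary of a tall vertical rectangle over it.

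\section{Main Results.}

The next lemma plays the role of \cite[Lemma 3.1]{Ob}.

\begin{lemma}\label{lemma: extend}
Let $q: \Sigma \to D$ be a simple branched covering with branch set $P$. If every $q^{-1}(A_i)$ contains a simple closed curve, then $q$ extends to a simple covering of $D^4$ branched along $S = S(A_1, \dots, A_n)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the monodromy of $q$, and number the lifts of $A_i$ using the path in (B2). Over one end of $A_i$ exactly two lifts meet, namely those exchanged by $\rho(x_i)$. Over the other end, those exchanged by $\rho(y_i)$ meet. The lifts are otherwise disjoint, so a closed curve can occur only if $\rho(x_i) = \rho(y_i)$. By (B2), $\rho$ descends to $\pi_1(D^4 - S)$. It sends the meridians of $S$ to transpositions, and so defines the required covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $k = 2N-2$ and identify $D$ with $\{ w \in \C : |w| \leq 2 \}$. Let $A_+$ and $A_-$ be the upper and lower halves of the unit circle, and let $E_1, \dots, E_k$ be disjoint closed segments in $(-1,1)$. Take for $P$ the set of all their end points, and define
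\[
S_N = S(A_+, A_-, E_1, \dots, E_k).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15, every node/.style={font=\scriptsize}]
\draw (0,0) circle (2.3);
\draw[thick,red] (1.6,0) arc (0:180:1.6);
\draw[thick,blue] (-1.6,0) arc (180:360:1.6);
\fill (1.6,0) circle (0.05);
\fill (-1.6,0) circle (0.05);
\node at (0,1.85) {$A_+$};
\node at (0,-1.85) {$A_-$};
\node at (1.85,0) {$1$};
\node at (-1.93,0) {$-1$};
\foreach \x/\n in {-1.05/1, -0.35/2, 0.35/3, 1.05/4}{
  \draw[thick] (\x-0.19,0) -- (\x+0.19,0);
  \fill (\x-0.19,0) circle (0.045);
  \fill (\x+0.19,0) circle (0.045);
  \node at (\x,0.27) {$E_{\n}$};
}
\draw[->] (3.6,0) -- (2.6,0);
\node at (3.1,0.22) {$q_j$};
\begin{scope}[xshift=6.2cm]
\draw (0,0) circle (2.3);
\draw[thick,red] (0,0.8) circle (1.131);
\draw[thick,blue] (0,-0.8) circle (1.131);
\node at (1.35,1.3) {$C_+$};
\node at (1.35,-1.3) {$C_-$};
\draw[fill=gray!50] (0,0) circle (0.12);
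\node at (0.37,0) {$H_0$};
\foreach \x/\y in {0/1.2, -0.65/-0.7, 0/-1.2, 0.65/-0.7}{
  \draw[fill=gray!50] (\x,\y) circle (0.09);
  \draw[thick] (\x,\y) circle (0.21);
}
\node at (0,0.8) {$C_1$};
\node at (-0.65,-1.1) {$C_2$};
\node at (0,-1.6) {$C_3$};
\node at (0.65,-1.1) {$C_4$};
\end{scope}
\end{tikzpicture}
\caption{The arcs in $D$ and their closed lifts in $\Sigma_j$, for $N=3$ and $j=2$ (not to scale). The holes are shaded.}
\label{fig: cover}
\end{figure}

\textit{The covers.}
The double cover of $D$ branched at $\pm 1$ is the annulus
\[
\Sigma_0 = \{ u \in \C - \{0\} : |u + u^{-1}| \leq 4 \}, \qquad w = q_0(u) = \tfrac{1}{2}(u + u^{-1}).
\]
Since $\frac{w-1}{w+1} = \big( \frac{u-1}{u+1} \big)^2$, the preimage of $A_\pm$ is the round circle $C_\pm$ through $1$ and $-1$ with center $\pm \sqrt{-1}$. Both circles enclose the hole $H_0$ of $\Sigma_0$ around the origin. Since $q_0(e^{\sqrt{-1}\theta}) = \cos \theta$, each $E_i$ has two lifts, both on the unit circle. The upper lift is inside $C_+$ and outside $C_-$, and the lower lift is inside $C_-$ and outside $C_+$.

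Fix $j \in \{1, \dots, N\}$. Let $\widetilde{E}_i$ be the upper lift if $i < j$, and the lower lift if $i \geq j$. For each $i$, slit $\Sigma_0$ along $\widetilde{E}_i$, slit a new copy of $D$ along $E_i$, and glue the two slits crosswise. The map $q_0$ and the identity maps of the copies combine to a simple branched covering
\[
q_j : \Sigma_j \to D
\]
of degree $k+2 = 2N$ with branch set $P$. The $i$-th seam is a simple closed curve $C_i$ over $E_i$, and the circles $C_\pm$ over $A_\pm$ have not been touched. By Lemma \ref{lemma: extend}, $q_j$ extends to a simple covering $X_{N,j} \to D^4$ of degree $2N$ branched along $S_N$. This gives (1).

A slit disk is an annulus, so each new sheet only adds a collar to the boundary circle created by its slit. We may therefore regard $\Sigma_j$ as $\Sigma_0 \subset \C$ with one more small hole $H_i$ at each $\widetilde{E}_i$ (Figure \ref{fig: cover}). By (L1), the vanishing cycles of $X_{N,j}$ are $C_+, C_-, C_1, \dots, C_k$, where
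\begin{equation}\label{eq: holes}
\begin{aligned}
& C_+ \text{ encloses exactly } H_0 \text{ and the } H_i \text{ with } 1 \leq i < j, \\
& C_- \text{ encloses exactly } H_0 \text{ and the } H_i \text{ with } j \leq i \leq k, \\
& C_i \text{ is a small circle around } H_i \text{ for } 1 \leq i \leq k.
\end{aligned}
\end{equation}

\textit{The diffeomorphism type.}
Draw the Kirby diagram described in Section 2, joining each hole radially to the outer boundary; for $H_0$ use the positive real axis. Let $K_i$ be the dotted circle of $H_i$. The circles $C_\pm$ bound convex disks containing the origin, so the path from a hole crosses $C_\pm$ once if $C_\pm$ encloses that hole, and misses it otherwise.

Thus for $i \geq 1$ just two strands pass through $K_i$. One belongs to $C_+$ or $C_-$. The other is the $(-1)$-framed meridian $C_i$, which bounds a horizontal disk disjoint from all other attaching circles. Slide the first strand over $C_i$ and cancel $K_i$ with $C_i$. The only effect is to erase this pair and to add $-1$ to the framing of that strand.

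After $k$ such moves there remains $K_0$ with two unlinked meridians $C_+$ and $C_-$. Their framings are
\[
-1-(j-1) = -j \qquad \text{and} \qquad -1-(k-j+1) = -(2N-j).
\]
Sliding $C_+$ over $C_-$ and cancelling $K_0$ with $C_-$ leaves an unknot with framing $-2N$. Hence every $X_{N,j}$ is the disk bundle over $S^2$ of Euler number $-2N$. This gives (2).

\textit{The first Chern class.}
Orient all vanishing cycles counterclockwise, and put
\[
Z_j = \Big( [C_+] - \sum_{i=1}^{j-1} [C_i] \Big) - \Big( [C_-] - \sum_{i=j}^{k} [C_i] \Big).
\]
By (\ref{eq: holes}), each bracket is homologous in $\Sigma_j$ to a counterclockwise loop around $H_0$. So $Z_j$ lies in $H_2(X_{N,j}) \cong \Z$, and it is a generator because its coefficients are $\pm 1$. All rotation numbers equal $1$, so (L3) gives
\begin{equation}\label{eq: c1}
\langle c_1(X_{N,j}, J_{N,j}), Z_j \rangle = -(j-1) + (k-j+1) = 2(N-j).
\end{equation}
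A diffeomorphism $\phi: X_{N,j} \to X_{N,j'}$ sends $Z_j$ to $\pm Z_{j'}$. If $\phi^* J_{N,j'}$ is homotopic to $J_{N,j}$, then (\ref{eq: c1}) gives $N-j = \pm (N-j')$, and hence $j = j'$. This gives (3).
\end{proof}

\begin{remark}\label{remark: degree}
The same surface $S_N$ works in every degree $d$ with $3 \leq d \leq 2N$. Divide $E_1, \dots, E_k$ into $d-2$ non-empty groups. For each group use a single new copy of $D$, slit along all segments of the group, and glue each slit to $\widetilde{E}_i$ as before. This gives a simple covering $\Sigma'_j \to D$ of degree $d$ which still contains the curves $C_\pm$ and $C_i$. By Lemma \ref{lemma: extend} it extends to a cover $X'_{N,j}$ branched along $S_N$.

A disk with $r$ slits is obtained from collars of the slits by attaching $r-1$ bands. So $\Sigma'_j$ is $\Sigma_j$ with $k-(d-2) = 2N-d$ bands attached, and the vanishing cycles are unchanged. By (L2), $X'_{N,j}$ is the boundary sum of $X_{N,j}$ with $2N-d$ copies of $S^1 \times D^3$, so its diffeomorphism type is independent of $j$. The class $Z_j$ still generates $H_2$, and the trivialization of $T\Sigma_j$ extends over the bands. Hence (\ref{eq: c1}) still holds and distinguishes the Stein structures.

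If $d > 2N$, enlarge $N$ and discard the extra covers. Thus Theorem \ref{thm: main} holds for every $N$ in every degree $d \geq 3$. It cannot hold in degree $2$, where the branch set determines the cover.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: transverse}]
Put $L_N = \del S_N$. Each $\del X_{N,j}$ is a simple cover of $S^3$ of degree $2N$ branched along $L_N$, and is diffeomorphic to $L(2N,1)$. The lifted open book is the boundary open book of the PALF, so by (L3) the associated contact structure $\xi_{N,j}$ is the one induced by $J_{N,j}$.

For a contact rational homology sphere with a Stein filling $(X,J)$, the number
\[
d_3 = \tfrac{1}{4} \big( c_1(X,J)^2 - 3\sigma(X) - 2\chi(X) \big)
\]
is a contactomorphism invariant \cite[Section 4]{Go}. For $X_{N,j}$ we have $\sigma = -1$, $\chi = 2$ and $Z_j \cdot Z_j = -2N$. With (\ref{eq: c1}) this yields
\[
d_3(\xi_{N,j}) = -\frac{(N-j)^2}{2N} - \frac{1}{4},
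\]
and these values are distinct for $j = 1, \dots, N$.
\end{proof}

\end{document}
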